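\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{condition}{Condition}
\newcommand{\fera}{\textsc{FERA}\xspace}
\newcommand{\sV}{V^{\star}}
\DeclareMathOperator{\val}{val}

\title{Cubic Augmentation of Plane Graphs by Uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider the problem of adding edges to a graph with a fixed planar
  embedding so that it becomes 3-regular and no crossings arise. Hartmann,
  Rollin and Rutter solved this problem in $O(n^{2.5})$ time, also when the
  result must be connected or biconnected. We give a short proof of their
  theorem. Their characterization of the vertex sets that can be saturated
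  within a face is replaced by one uncrossing lemma with three cases. A
  separate sparsification step yields the bound $O(n^{1.5})$ of their journal
  version.
\end{abstract}

\section{Introduction}

To augment a graph $G=(V,E)$ is to add a set $W$ of new edges, called an
\emph{augmentation}, such that $G+W=(V,E\cup W)$ is again simple. Eswaran and
Tarjan~\cite{et} showed how to find a smallest augmentation that makes a graph
biconnected or 2-edge-connected. If planarity has to be kept, both tasks are
NP-hard, by results of Kant and Bodlaender~\cite{kb} and of Rutter and
Wolff~\cite{rw}. Dehaleesan et al.~\cite{dkm} solve the second task efficiently
for connected graphs with a fixed embedding. The situation is similar if the
goal is 3-regularity. Pilz~\cite{p} and Hartmann, Rollin and
Rutter~\cite{hrr12} proved NP-hardness for a variable embedding, whereas the
following problem is tractable for $c\le2$. Every graph counts as 0-connected,
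and for $c=0$ we just write \fera.

\medskip\noindent\textbf{Problem:} \textsc{$c$-Connected Fixed-Embedding Planar
3-Regular Augmentation} ($c$-connected \fera)\\
Instance: A plane graph $G$ with $n$ vertices\\
Task: Draw new edges into the faces of $G$, without crossings, so that a simple,
3-regular, $c$-connected graph results, or report that this is impossible.
\medskip

The main result of~\cite{hrr12} is an $O(n^{2.5})$-time algorithm for $c=0,1,2$.
It distributes the vertices of degree less than~3 among the faces by a matching
computation, and then constructs the edges of each face from scratch. The
correctness proof characterizes the feasible distributions by eight types of
indicator sets, using Dirac's theorem and a separate analysis of faces with at
most six assigned vertices. It then verifies two edge selection rules, with
nine subrules in total, and a reassignment step. The journal
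version~\cite{hrr15} lowers the running time to $O(n^{1.5})$. Goetze et
al.~\cite{gju} review the conditions on which that version rests, and study the
different problem in which vertices may be added as well.

\paragraph{Contribution and Outline.}
We give a new proof of the following theorem. Apart from elementary facts on
plane graphs and standard data structures, it relies only on the matching
algorithm of Gabow~\cite{g}, which is also used in~\cite{hrr12}.

\begin{theorem}[\cite{hrr12,hrr15}]\label{thm:main}
  For $c=0,1,2$, there is an $O(n^{1.5})$-time algorithm for $c$-connected
  \fera.
\end{theorem}

The idea is to keep the edges found by the matching computation and to uncross
them. Two crossing edges can be reconnected in two ways. If both ways would
duplicate an edge, then one of the crossing edges lies in a triangle, and it
suffices to redraw that edge. Since we hold a 3-regular supergraph at all
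times, we never have to ask whether a partial augmentation can be completed.

After the preliminaries in Section~\ref{sec:prelim}, we carry this out in
Section~\ref{sec:fixed}, which settles $c=0$. Section~\ref{sec:conn} treats
$c=1,2$ and completes the proof of the $O(n^{2.5})$ bound of~\cite{hrr12}.
Section~\ref{sec:sparse} is needed only for the better running time. We do not
revisit the hardness results of~\cite{hrr12}.

From~\cite{hrr12} we take the assignment graph, the connectivity and
biconnectivity conditions (the latter restated), the use of dummy vertices to
enforce them, and the rewiring that removes a bridge. Everything we need about
these is proved here. Exchanging the ends of two edges is a classical tool for
degree sequences~\cite{h} and for removing crossings~\cite{ls}, and the parity
gadget of Section~\ref{sec:sparse} is of a standard kind; see~\cite{c}. The new
ingredients are Lemma~\ref{lem:uncross} and the proxies of
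Section~\ref{sec:graph}, which together make indicator sets and selection rules
unnecessary.

\section{Preliminaries}\label{sec:prelim}

We may assume that $G$ has maximum degree at most~3. A vertex $v$ has
$3-\deg v$ \emph{free valencies}, and $\sV$ is the set of vertices that have at
least one. A 3-regular graph is biconnected exactly if it is connected and has
no bridge.

A \emph{corner} is an angle between consecutive edges around a vertex, so a
vertex of degree $d\ge1$ has $d$ corners. Let $z_f$ be the number of components
of $G$ incident to a face $f$. Each of them contributes one \emph{facial walk},
which visits its corners in $f$ in cyclic order. The bridges are the edges with
the same face on both sides. A vertex of $\sV$ is \emph{flexible} if it lies on
a cycle, and \emph{rigid} otherwise. A flexible vertex has only one free
valency, and a rigid vertex is incident to only one face.

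An augmentation $W$ is \emph{valid} if $G+W$ is 3-regular and $W$ is
partitioned into sets $W_f$, one for each face $f$, such that the ends of all
edges in $W_f$ are incident to $f$. All edges of $W$ at a vertex $v\in\sV$ then
lie in the same set $W_f$, and we say that $v$ is \emph{assigned} to $f$. For a
vertex set or subgraph $S$, let $\val_f(S)$ be the total number of free
valencies of the vertices of $S$ assigned to $f$. A \emph{solution} is a valid
augmentation in which each $W_f$ is drawn in $f$ without crossings. It is
\emph{$c$-connected} if $G+W$ is. A \emph{switch} replaces two edges $uv,xy$ by
$ux,vy$, which preserves all degrees.

Given a graph with a non-negative integer \emph{demand} at each vertex, a
\emph{factor} is a set of edges that meets each vertex exactly as often as it
demands. We use the following result.

\begin{theorem}[Gabow~\cite{g}]\label{thm:gabow}
  For a graph with $m$ vertices and edges in total whose demands sum to
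  $D\ge1$, one can find a factor, or decide that there is none, in
  $O(m\sqrt D)$ time.
\end{theorem}

\section{3-Regular Augmentation with Fixed Embedding}\label{sec:fixed}

In this section we turn an arbitrary valid augmentation $W$ into a solution. To
\emph{insert} an edge of $W$ means to draw it without crossings and to move it
from $W$ to $G$. A curve between two different boundary components of a face
does not split that face. Hence edges between components are easy to insert.

\begin{observation}\label{obs:link}
  An edge of $W_f$ between different components of $G$ can be inserted into
  $f$. It becomes a bridge, and the remaining edges of $W$, with the same
  faces, form a valid augmentation of the new graph.
\end{observation}

Applying this as often as possible establishes the hypothesis of the next
lemma. The last claim of the lemma is needed only for $c=2$.

\begin{lemma}\label{lem:uncross}
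  Let $W$ be a valid augmentation of $G$ in which no edge joins different
  components of $G$. Then a solution can be computed in $O(n^2\log n)$ time.
  Whenever $W$ assigns some vertex of a cycle $C$ of $G$ to a face $f$, the
  solution also assigns some vertex of $C$ to $f$.
\end{lemma}

\begin{proof}
  By hypothesis $G$ has no isolated vertex. For each vertex of $\sV$ we
  \emph{mark} one of its corners in the face it is assigned to. We insert edges
  one at a time, modifying $W$ and the marks, and maintain the following
  invariant.
  \begin{quote}
    $G+W$ is simple and 3-regular, and the two ends of each edge of $W$ have
    their marks on the same facial walk of $G$.
  \end{quote}
  Call an edge of $W$ an \emph{ear} if its two marks are consecutive among the
  marks of their walk. We insert an ear by drawing it closely along the
  unmarked stretch of the walk between them. The face that is cut off contains
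  no other mark. An end of the ear that still has a free valency keeps its mark
  outside this face. Thus the remaining marks of the walk stay on one walk, in
  the same order, and the invariant is preserved.

  It remains to produce an ear. Take any edge $pr\in W$ and number the marks of
  its walk in cyclic order, with $p$ at position $0$ and $r$ at position $k+1$.
  We call $k$ the \emph{gap}. If $k=0$, we have an ear. Otherwise let $q$ be
  the vertex at position $j=\lceil k/2\rceil$, and let $qs\in W$. We show how
  to obtain either an ear or
  \begin{equation}\label{eq:goal}
    \text{an edge of $W$ between position $j$ and another position in
    $\{0,\dots,k+1\}$.}\tag{$*$}
  \end{equation}
  Such an edge has gap at most $k/2$, and we repeat the argument with it.

  If $qs$ does not satisfy~\eqref{eq:goal}, then $p,q,r,s$ are distinct and are
  marked in this cyclic order. We view $pr$ and $qs$ as the diagonals of a
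  quadrilateral with sides $pq,qr,rs,sp$.

  \smallskip
  \textbf{Case 1: Two opposite sides are both absent from $G+W$.} We switch the
  diagonals to these two sides. One of them is $pq$ or $qr$ and
  satisfies~\eqref{eq:goal}.

  \smallskip
  Otherwise $G+W$ contains a side from each of the two opposite pairs. These
  sides form a path $yxz$, where $yz$ is one diagonal; let $xx'$ be the other.
  The edges of $G+W$ at $x$ are exactly $xy$, $xz$ and $xx'\in W$. As $x$ is not
  isolated in $G$, we may assume that $xy$ belongs to $G$. Two cases remain;
  see Fig.~\ref{fig:cases}.

  \smallskip
  \textbf{Case 2: $xz$ belongs to $G$.} Then $x$ has two corners. On the facial
  walk through the unmarked one, the neighboring corners belong to $y$ and $z$.
  We move the marks of $y$ and $z$ there, which makes $yz$ an ear. No other
  edge of $W$ is affected, since a vertex with a second edge in $W$ has degree~1
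  in $G$ and hence only one corner.

  \smallskip
  \textbf{Case 3: $xz$ belongs to $W$.} Then $x$ has degree~1 in $G$. Its
  neighbor $y$ has degree~2, because $y$ has a free valency and their component
  also contains $z$. So the two corners of $y$ come directly before and after
  the corner of $x$ on the walk. We move the mark of $y$ to its other corner.
  This exchanges the positions of $x$ and $y$, which are neighbors on the
  quadrilateral. The edges $pr$ and $qs$ now occupy the positions of two
  opposite sides, so one of them satisfies~\eqref{eq:goal}.

  \smallskip
  We thus find each of the $O(n)$ ears in $O(\log n)$ rounds of $O(n)$ time
  each.

  For the last claim, note that edges are always inserted at marked corners.
  The mark of a vertex of $C$ can move only in Case~2, since in Case~3 the
  vertex $y$ is on no cycle. A marked vertex of $C$ has both its neighbors on
  $C$. So if $y$ or $z$ lies on $C$ in Case~2, then so does $x$, and the mark of
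  $x$ stays in the face that held the marks of $y$ and $z$. Hence some vertex
  of $C$ always has its mark or its inserted edge in $f$.
\end{proof}

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[v/.style={circle,fill,inner sep=1.3pt},
      old/.style={very thick},new/.style={dashed},font=\small]
    \foreach \sh/\h in {0/1,3.2/-1}{
      \begin{scope}[xshift=\sh cm,yshift=0.3cm]
        \node[v,label=left:$y$] (y) at (-0.7,0) {};
        \node[v,label=below:$x$] (x) at (0,0) {};
        \node[v,label=right:$z$] (z) at (0.7,0) {};
        \node[v,label=right:$x'$] (w) at (0,1.2) {};
        \draw[old] (y)--(x)--(z);
        \draw[new] (x)--(w);
        \draw[new] (y) .. controls (-0.6,\h) and (0.6,\h) .. (z);
      \end{scope}}
    \draw[->] (1.35,0.8)--(1.85,0.8);
    \foreach \sh in {6.8,10.4}{
      \begin{scope}[xshift=\sh cm]
        \node[v,label=below right:$y$] (y) at (0,0.1) {};
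        \node[v,label=above:$x$] (x) at (0,0.8) {};
        \node[v,label=below:$z$] (z) at (1.1,0.8) {};
        \node[v,label=below:$x'$] (w) at (-1.1,0.8) {};
        \draw[old] (0,-0.5)--(y)--(x);
        \draw[new] (w)--(x)--(z);
      \end{scope}}
    \draw[new] (6.8,0.1) .. controls (6.1,0.3) and (6.1,1.5) .. (6.8,1.5)
      .. controls (7.3,1.5) and (7.7,1.2) .. (7.9,0.8);
    \draw[new] (10.4,0.1)--(11.5,0.8);
    \draw[->] (8.35,0.8)--(8.85,0.8);
  \end{tikzpicture}
  \caption{Redrawing $yz$ in Case~2 (left) and Case~3 (right). Edges of $G$ are
    solid, edges of $W$ are dashed.}
  \label{fig:cases}
\end{figure}

The \emph{assignment graph} $A_0$ has vertex set $\sV$, with the numbers of free
valencies as demands. Two vertices are adjacent in $A_0$ if they share a face
and are not adjacent in $G$. The factors of $A_0$ are precisely the edge sets of
valid augmentations. Since $A_0$ has size $O(n^2)$ and total demand $O(n)$,
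Theorem~\ref{thm:gabow}, Observation~\ref{obs:link} and Lemma~\ref{lem:uncross}
give the following.

\begin{theorem}\label{thm:zero}
  A plane graph has a solution if and only if it has a valid augmentation, and
  $O(n^{2.5})$ time suffices to solve \fera.
\end{theorem}

\section{$c$-Connected \fera}\label{sec:conn}

For $c=1$ and $c=2$ we state a counting condition under which a valid
augmentation can be turned into a $c$-connected solution. We then build these
conditions into the assignment graph.

\subsection{Connected Solutions}

For a valid augmentation $W$ and a face $f$, let $Q_f$ be the multigraph whose
nodes are the $z_f$ components incident to $f$ and whose edges, possibly loops,
are those of $W_f$. The following condition says that $Q_f$ has no isolated
node and enough edges for a spanning tree.

\begin{condition}[connectivity]
  For each face $f$ with $z_f\ge2$, we have $\val_f(K)\ge1$ for every component
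  $K$ incident to $f$, and $\val_f(V)\ge2z_f-2$.
\end{condition}

\begin{lemma}\label{lem:conn}
  A valid augmentation $W$ that satisfies the connectivity condition can be
  modified in $O(n^2)$ time, keeping it valid and keeping every vertex assigned
  to the same face, so that $G+W$ is connected.
\end{lemma}

\begin{proof}
  Suppose that $Q_f$ is disconnected. As it has at least $z_f-1$ edges, it has
  an edge $uv$ outside some spanning forest. Any other component of $Q_f$
  contains an edge $xy$. We switch to $ux,vy$. These edges are new, since they
  join different components of $Q_f$ and all edges of $W$ at $u$ and $v$ lie in
  $W_f$. The first component stays connected without $uv$, and both $x$ and $y$
  are now attached to it, so the two components merge. Eventually every $Q_f$
  is connected. Then any two components of $G$ that share a face are linked in
  $G+W$, so $G+W$ is connected.
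\end{proof}

Afterwards Observation~\ref{obs:link} makes $G$ itself connected, and
Lemma~\ref{lem:uncross} completes a connected solution.

\subsection{Biconnected Solutions}

The edges that have a face $f$ on exactly one side meet every vertex an even
number of times. As degrees are at most~3, they form vertex-disjoint cycles.
Contracting these cycles in the boundary of $f$ yields the \emph{bridge forest}
$B_f$. It has $z_f$ trees, its edges are the bridges incident to $f$, and its
nodes are cycles or single vertices. A flexible vertex incident to $f$ lies on
a cycle node, together with both its neighbors.

\begin{condition}[biconnectivity]
  For each face $f$ such that $B_f$ has at least two nodes, every node $C$ of
  $B_f$ satisfies $\deg_{B_f}(C)+\val_f(C)\ge2$.
\end{condition}

For a node that is a single vertex the sum is always~3, so only cycle nodes
matter.

\begin{lemma}\label{lem:biconn}
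  From a valid augmentation that satisfies the biconnectivity condition, a
  biconnected solution can be computed in $O(n^2\log n)$ time.
\end{lemma}

\begin{proof}
  Each tree of $B_f$ is a single node or has two leaves. So if $z_f\ge2$, each
  component $K$ incident to $f$ has $\val_f(K)\ge2$, and the connectivity
  condition holds. We make $G$ connected by Lemma~\ref{lem:conn} and
  Observation~\ref{obs:link}. This preserves the biconnectivity condition,
  since an inserted edge trades, at each end, one valency for one edge of
  $B_f$. From now on $G$ denotes this connected graph.

  Every leaf of every tree $B_f$ contains a vertex assigned to $f$. This stays
  true for the solution $W$ given by Lemma~\ref{lem:uncross}: for a cycle by
  the last claim of that lemma, and for a single vertex because it is rigid.
  Hence, for every bridge $e$ of $G$, both components of $G-e$ contain a vertex
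  assigned to the face of $e$.

  Let $e=uv$ be a bridge of $H=G+W$. As $G$ is connected, $e$ is a bridge of
  $G$. Let $f$ and $\varphi\subseteq f$ be its faces in $G$ and in $H$. After
  traversing $e$ in either direction, the walk of $\varphi$ follows the walk of
  $f$ until it meets an edge of $W_f$. By the previous paragraph, this happens
  before it returns along $e$. So the walk of $\varphi$ has the form
  \[
    u\cdots x_1x_2\cdots u\;v\cdots y_1y_2\cdots v
    \qquad\text{with } x_1x_2,\ y_1y_2\in W_f .
  \]
  We switch these two edges to $x_2y_1$ and $y_2x_1$, drawn in $\varphi$ without
  crossing. Both join the two components of $H-e$, so the only edge they can
  duplicate is $e$. In that case we may assume by symmetry that $x_2=u$ and
  $y_1=v$. We then switch to $x_1v$ and $y_2u$ instead. These differ from $e$,
  and they do not cross if we use the first displayed occurrences of $u$ and
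  $v$. Either way, we obtain a solution in which every vertex is assigned to
  the same face as before and $e$ is no longer a bridge.

  No bridge is created. Indeed, any bridge $e'$ of the new graph is a bridge of
  $G$ other than $e$. Let $S$ be the component of $G-e'$ that does not contain
  $e$. It lies within one component of $G-e$, so a new edge with an end in $S$
  would leave $S$, which is impossible. Thus $S$ contains none of
  $x_1,x_2,y_1,y_2$, and $e'$ was already a bridge of $H$. Hence $O(n)$
  switches, each found in $O(n)$ time, remove all bridges.
\end{proof}

\subsection{The Assignment Graphs for $c=1,2$}\label{sec:graph}

Rigid vertices have no choice of face, so both conditions ask for flexible
vertices. A \emph{request} $(S,d)$ of a face $f$ asks that $d$ vertices from a
set $S$ of flexible vertices be assigned to $f$, where no vertex may serve two
requests. Let $X_f$ be the set of flexible vertices incident to $f$.

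\begin{itemize}
\item For $c=1$, a face $f$ with $z_f\ge2$ has a \emph{local} request
  $(X_f\cap K,1)$ for each incident component $K$ that has no rigid vertex
  incident to $f$. Let $a_f$ be the number of these requests plus the number of
  free valencies of rigid vertices incident to $f$. If $a_f<2z_f-2$, then $f$
  also has the \emph{global} request $(X_f,2z_f-2-a_f)$. Since $a_f\ge z_f$,
  this happens only if $z_f\ge3$.
\item For $c=2$, a face $f$ such that $B_f$ has at least two nodes has a
  \emph{local} request $(X_f\cap C,2-\deg_{B_f}(C))$ for each cycle node $C$ of
  degree less than~2.
\end{itemize}

A valid augmentation that serves all requests satisfies the respective
condition. The sets of the local requests of a face are pairwise disjoint.

We obtain $A_c$ from $A_0$ as follows. For each request $(S,d)$ of a face $f$,
add a \emph{selector} of demand $d$ that is adjacent to all of $S$, and $d$
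\emph{proxies} of demand~1. The proxies will stand in for the vertices taken by
the selector. The proxies of $f$ are adjacent to each other and to all vertices
of $\sV$ incident to $f$, with one exception: a proxy of a local request
$(S,d)$ is adjacent neither to $S$ nor to another proxy of the same request.
Then $A_c$ has size $O(n^2)$ and total demand $O(n)$.

\begin{lemma}\label{lem:graph}
  Let $c\in\{1,2\}$. If $G$ has a $c$-connected solution, then $A_c$ has a
  factor. Conversely, a factor of $A_c$ yields in $O(n)$ time a valid
  augmentation that serves all requests.
\end{lemma}

\begin{proof}
  Let $W$ be a $c$-connected solution. We claim that it serves all requests,
  and that each local request $(S,d)$ can be served by vertices whose edges in
  $W$ end outside $S$.

  Let $c=1$. Removing a face $f$ from the plane leaves $z_f$ connected parts,
  one for each incident component, and only edges of $W_f$ join different
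  parts. So $Q_f$ is connected. If $z_f\ge2$, every incident component is
  therefore left by an edge of $W_f$, and $\val_f(V)\ge2z_f-2$, as required.

  Let $c=2$, and let $C$ be a cycle node of a forest $B_f$ that has another
  node. The side of $C$ containing $f$ has a vertex in its interior, so at
  least two edges of $G+W$ lead from $C$ to such vertices. Every corner of $G$
  on this side of $C$ at a vertex of $C$ borders an edge of $C$, and thus lies
  in $f$. So each of the two edges belongs to $B_f$ or to $W_f$, which proves
  the claim.

  Now join each serving vertex to the selector of its request, and let a proxy
  of that request replace it in its edge of $W$. This gives a factor of $A_c$.

  Conversely, consider a factor. Call a vertex \emph{selected} if its only edge
  in the factor goes to a selector. Delete the selectors, and identify the
  selected vertices of each request one-to-one with its proxies. The resulting
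  edge set $W$ raises all degrees to~3. It has no loops or repeated edges,
  because a selected vertex lies on just one edge. Put the edges that come from
  proxies of $f$ into $W_f$, and give each other edge any face common to its
  ends. Then all requests are served.

  The only possible defect is an edge $uv\in W_f$ that already belongs to $G$.
  One of its ends is selected, hence flexible. So $u$ and $v$ lie on the same
  cycle node of $B_f$ and are both flexible, and the set of a local request of
  $f$ contains both or neither of them. By the exception in the definition of
  $A_c$, the edge $uv$ can thus arise only if $f$ has a global request. Hence
  $c=1$ and $z_f\ge3$.

  For such a face, fix three vertices assigned to it in three different
  components. Two of them, $x$ and $x'$, lie outside the component of $u$ and
  $v$. Let $xy,x'y'\in W_f$. Neither $y$ nor $y'$ is $u$ or $v$, whose only edge
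  in $W$ is $uv$. In $G$, the vertices $u$ and $v$ have at most one common
  neighbor, which has at most one free valency. So $y$ and $y'$ are not both
  common neighbors, and by symmetry we may assume $vy\notin E$. Switching
  $uv,xy$ to $ux,vy$ removes the defect in constant time. It creates no new
  defect and assigns every vertex to the same face as before.
\end{proof}

To solve $c$-connected \fera, we apply Theorem~\ref{thm:gabow} to $A_c$. If
there is no factor, there is no $c$-connected solution. Otherwise
Lemma~\ref{lem:graph} gives a valid augmentation that satisfies the
connectivity or the biconnectivity condition, and the previous two subsections
turn it into a $c$-connected solution. Together with Theorem~\ref{thm:zero},
this proves the main result of~\cite{hrr12}.

\begin{theorem}\label{thm:dense}
  For $c=0,1,2$, there is an $O(n^{2.5})$-time algorithm for $c$-connected
  \fera.
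\end{theorem}

\section{Proof of the Improved Running Time}\label{sec:sparse}

We first shrink the assignment graphs. A \emph{hub} is a vertex for which only
the parity $\pi\in\{0,1\}$ of its degree in a factor is prescribed. To simulate
a hub with $k$ edges, give it demand $2k+\pi$ and attach to it $k$ triangles,
each with two new vertices of demand~1. Each triangle contributes 0 or~2 to its
degree, as desired.

\begin{lemma}\label{lem:sparse}
  For $c=0,1,2$, one can construct in $O(n)$ time a graph $A_c'$ of size and
  total demand $O(n)$ that has a factor whenever $A_c$ has one. A factor of
  $A_c'$ yields in $O(n)$ time a valid augmentation that serves all requests
  (there are none for $c=0$).
\end{lemma}

\begin{proof}
  We omit from $A_c$ all edges between flexible vertices and add a gadget for
  each face. In a factor of $A_c$, we attribute each omitted edge to a face
  common to its ends. The \emph{terminals} of a face $f$ are its proxies and
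  its incident rigid vertices. Let $t_f$ be their total demand.

  \smallskip
  \textbf{Case 1: $t_f\ge18$.} We omit the terminals as well, and join $X_f$ to
  a hub with the parity of $t_f$. Given a factor of $A_c$, connect to the hub
  the vertices of $X_f$ whose edge goes to a terminal of $f$ or is attributed
  to $f$. Their number has the right parity.

  Conversely, given a factor of $A_c'$, consider the rigid vertices of $f$, the
  vertices selected for $f$, and the vertices of $X_f$ joined to the hub. They
  have an even number $2k\ge18$ of free valencies. List these valencies vertex
  by vertex, and join the $i$th to the $(i+k)$th. This gives a multiset $W_f$
  without loops. If $uv\in W_f$ is parallel to another edge of $G+W_f$, then
  $u$, $v$ and their neighbors meet at most eight edges. So among any nine
  edges of $W_f$ there is an edge $xy$ that avoids these vertices. Switching
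  $uv,xy$ to $ux,vy$ removes a duplicate and creates none.

  \smallskip
  \textbf{Case 2: $t_f<18$.} We keep the terminals and their $O(|X_f|+1)$
  edges. As $G[X_f]$ has maximum degree at most~2, we can color it greedily
  with five colors so that vertices at distance one or two get different
  colors. Any two colors then induce components with at most two vertices. For
  each pair of colors we add three even hubs. For each such hub and each
  component induced by its two colors, we add an edge $gg'$ whose ends have
  demand~1, join $g$ to the vertices of the component, and join $g'$ to the
  hub. A vertex \emph{uses} the hub if the factor joins it to such a vertex
  $g$. The sets of vertices that can use a hub are exactly the independent sets
  of even size in its two colors.

  Given a factor of $A_c$, give each edge attributed to $f$ a pair of colors
  that includes the colors of its ends. Two edges with the same pair
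  \emph{conflict} if an end of one is adjacent in $G$ to an end of the other.
  Each edge has at most two conflicts, so the edges can be distributed greedily
  among the three hubs without conflicts. Conversely, pairing up the vertices
  that use a hub gives edges of $A_c$. We then obtain $W_f$ as in the proof of
  Lemma~\ref{lem:graph}, which treats each face separately.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We run the algorithm of Theorem~\ref{thm:dense} with $A_c'$ in place of
  $A_c$. By Theorem~\ref{thm:gabow}, the factor computation takes $O(n^{1.5})$
  time. We show that the other steps need only $O(n\log^2n)$ time.

  In Lemma~\ref{lem:conn} we maintain a spanning forest of $Q_f$, a list of the
  edges outside it, and a union--find structure with one assigned vertex for
  each component. If $xy$ is a forest edge, both new edges enter the forest.
  Otherwise one enters the forest and the other enters the list. The edges for
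  Observation~\ref{obs:link} are found by one spanning forest computation.

  In Lemma~\ref{lem:uncross} we store the marks of each walk in a balanced
  search tree with subtree sizes. The ear of Case~2 is inserted at once, so
  marks are only deleted or exchanged with a neighbor. Each of the
  $O(n\log n)$ rounds thus takes $O(\log n)$ time.

  In Lemma~\ref{lem:biconn} we examine each edge of $G$ once, which suffices
  because no bridge is created. We store the facial walks of $H$ in balanced
  trees that support splitting and concatenation, and record at each node
  whether its subtree contains an edge of $W$. In $O(\log n)$ time we can then
  test whether both sides of $e$ lie on one walk, find $x_1x_2$ and $y_1y_2$,
  and perform the switch, which takes a constant number of splits and
  concatenations.
\end{proof}

\section{Conclusion}

We have shown that the crossings of a valid augmentation can be removed by
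three local operations, and have derived from this the algorithms for
$c$-connected \fera with $c\le2$. Apart from one factor computation in a graph
of linear size, they take $O(n\log^2n)$ time. Faster factor algorithms
therefore carry over. For instance, the almost-linear bound announced in the
preprint~\cite{o}, on which our proofs do not depend, would give a randomized
algorithm with running time $n^{1+o(1)}$.

\end{document}
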